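\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,total={6in,8.5in}]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\Ao}{\mathring A}
\newcommand{\ho}{\mathring h}
\newcommand{\D}{\mathcal D}
\newcommand{\Pa}{\mathcal P}
\newcommand{\R}{\mathbb R}

\title{The planarity estimate beyond the Andrews--Baker range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
If a closed mean curvature flow of dimension $n\geq5$ initially satisfies $|A|^2<\frac{4}{3n}|H|^2$, then the part of $A$ orthogonal to $H$ is known to obey $|A^-|^2\leq C|H|^{2-2\sigma}$ for $\sigma\leq\frac16$. We prove this estimate for every $\sigma<1$. It is false for $\sigma>1$. We also raise the pinching constant to $\frac{13}{9n}$ for $n\geq5$, and to $\frac{3}{2n}$ for $n\geq24$. The constant $\frac3{2n}$ is the largest that the maximum principle for pointwise curvature conditions can reach.
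\end{abstract}

\maketitle

\noindent\textbf{AI usage statement.} The arguments and the text of this paper were produced by Claude, an AI model. They have not been independently verified.

\section{Introduction}

A singularity of the mean curvature flow in high codimension is much easier to study once it is known to be modelled on a hypersurface. Where $|H|>0$, write $A=h\nu+A^-$ with $\nu=H/|H|$ and $A^-\perp\nu$. A \emph{planarity estimate} is a bound
\begin{equation}\label{plan}
|A^-|^2\leq C|H|^{2-2\sigma},\qquad \sigma>0.
\end{equation}

Andrews and Baker \cite{AB} showed that $|A|^2<c|H|^2$ is preserved when $c\leq\frac4{3n}$. Naff \cite{Naff} proved \eqref{plan} for small $\sigma$ under this hypothesis when $n\geq7$, and under a stronger one when $n\in\{5,6\}$. Lynch \cite{Lynch} reached $c=\frac4{3n}$ for all $n\geq5$, with $\sigma\leq\frac1{30}$. Ruatta \cite{Ruatta} then raised the exponent to $\sigma\leq\frac16$.

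Two questions remain. What is the true exponent? And is $\frac4{3n}$ a threshold for planarity, or only for the preservation of quadratic pinching? We address both. Put
\[
c_n=\frac{13}{9n}\quad(5\leq n\leq23),\qquad c_n=\frac3{2n}\quad(n\geq24).
\]

\begin{theorem}[Planarity Estimate]\label{main}
Let $n\geq5$ and $m\geq2$, and let $M_t$, $t\in[0,T)$, be a mean curvature flow of closed $n$-dimensional immersions in $\R^{n+m}$. Suppose $|A|^2<c_n|H|^2$ on $M_0$. Then $|H|>0$ at all times, and for every $\sigma\in(0,1)$ there is $C=C(\sigma,M_0)$ such that
\[
|A^-|^2\leq C|H|^{2-2\sigma}\quad\text{on } M_t,\quad t\in[0,T).
\]
\end{theorem}

Thus $|A^-|$ grows more slowly than any positive power of $|H|$. For $\sigma>\frac16$ this is new even in the Andrews--Baker range. The next statement limits any further improvement.

\begin{proposition}\label{sharp}
Let $n\geq5$ and $m\geq2$.
\begin{enumerate}
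\item[(i)] Theorem~\ref{main} is false for every $\sigma>1$.
\item[(ii)] If $c>\frac3{2n}$, the reaction ODE of the evolution equation for $A$ has a solution which starts in $\{|A|^2<c|H|^2\}$ and along which $|A^-|/|H|\to\infty$.
\item[(iii)] If $c>\frac2n$, there is a closed flow with $|A|^2<c|H|^2$ for which \eqref{plan} fails for every $\sigma>0$.
\end{enumerate}
\end{proposition}

Since $\nabla A$ may vanish at a point, the maximum principle can only preserve conditions on $A$ that are invariant under the reaction ODE. By (ii), no such condition yields planarity beyond $\frac3{2n}$. This is the only sense in which we claim that $\frac3{2n}$ is optimal. We do not decide whether \eqref{plan} holds for $c_n<c\leq\frac2n$, nor do we settle the endpoint $\sigma=1$.

\subsection{The proof} Above $\frac4{3n}$ the quadratic cone is not invariant under the reaction ODE, so we enclose it in a larger cone
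\[
|\Ao|^2+\kappa\rho(\Ao)<\tfrac bn|H|^2.
\]
Here $\rho$ is the maximum of all quadratic forms which vanish on tensors of codimension one and satisfy two bounds, one of them a Kato-type inequality. The gradient terms then have the right sign by definition. The reaction terms have the right sign if $\rho$ is nearly as large as $|R^\perp|$, which we check using the DDVV inequality. Inside this cone, the argument of Naff and Lynch can be refined to give \eqref{plan} for some small exponent.

To improve the exponent we fix a point and pass from large scales to small ones. At all but boundedly many scales, the curved part of the flow is close to a union of shrinking cylinders, apart from a set of small measure. On a cylinder, solutions of the linearised equation for $A^-$ stay bounded. The subsolution behind the weak estimate carries this bound across the exceptional set.

\subsection{Structure} Section~\ref{prelim} collects identities and matrix inequalities. The preserved cone is constructed in Section~\ref{cone}, and the weak estimate is proved in Section~\ref{weak}. Theorem~\ref{main} is proved in Section~\ref{proof}, and Proposition~\ref{sharp} in Section~\ref{examples}.

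\subsection{Applications} By Theorem~\ref{main}, Lemma~\ref{deriv} and \cite[Proposition~2.5]{Naff}, the time slices of every smooth connected blow-up limit lie in $(n+1)$-planes. The hypothesis now admits the cylinders $\mathbb S^{n-k}\times\R^k$ for $k<4n/13$, and for $k<n/3$ if $n\geq24$, in place of $k<n/4$. It also covers the condition $|A|^2<\frac1{n-2}|H|^2$ in dimension $7$.

\subsection{Previous work} Scale-invariant and local planarity estimates, all with $c\leq\frac4{3n}$, appear in \cite{LNZ,Cheng,Ruatta}. We use the observation of Lee--Naff--Zhu \cite{LNZ} that a power of the planarity quotient is a subsolution of the heat equation. Adding normal curvature to the pinching condition is an idea of Baker--Nguyen \cite{BN}, who treated surfaces in $\R^4$.

For $n\geq10$, Chow \cite{Chow} found two preserved cones, also cut out by families of quadratic forms, in which $|A^-|/|H|\to0$ at singularities. They contain some tensors with $|A|^2>\frac4{3n}|H|^2$, but neither contains the Andrews--Baker cone. Another tensorial condition is studied in \cite{NV}. Colding--Minicozzi \cite{CM} used spectral analysis on cylinders to prove that certain ancient flows have codimension one. Counting bad scales with a monotone quantity is the method of \cite{CHN}.

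\section{Preliminaries}\label{prelim}

\subsection{Notation} We write $L=\partial_t-\Delta$. A circle denotes the traceless part, and $A_\alpha$ are the components of $A$ in an orthonormal normal frame. Put
\[
u=\tfrac1n|H|^2,\qquad S=|\Ao|^2,\qquad r^2=|R^\perp|^2=\sum_{\alpha,\beta}|[A_\alpha,A_\beta]|^2 .
\]
Let $s_1\geq s_2\geq\dots$ be the eigenvalues of the matrix $G_{\alpha\beta}=\langle\Ao_\alpha,\Ao_\beta\rangle$, followed by zeros. Set
\[
z=S-s_1-s_2,\qquad \Sigma=\sum_{\alpha<\beta}s_\alpha s_\beta,\qquad E=4\Sigma-r^2 .
\]
Where $|H|>0$ we put $x=|\ho|^2$ and $y=|A^-|^2$. Then $S=x+y$, $|h|^2=u+x$ and $x\leq s_1$. We also put
\[
\xi=\nabla\log|H|,\qquad \omega=\nabla\nu,\qquad \Xi_k=\langle A^-,\omega_k\rangle,\qquad U=\langle\nabla A,\nu\rangle .
\]
Throughout,
\[
(\kappa,b)=(\tfrac12,\tfrac23)\ \text{ if }n\leq23,\qquad(\kappa,b)=(1,1)\ \text{ if }n\geq24,\qquad \Lambda=\frac{2(n-1)}{n+2}.
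\]
Note that $nc_n=1+\frac b{1+\kappa}$ and $b\leq\frac7{12}\Lambda$.

\subsection{Evolution equations} With the natural metric connection in time, we have \cite{AB}
\begin{equation}\label{evA}
(\nabla_t-\Delta)A_\alpha=\sum_\beta\langle A_\alpha,A_\beta\rangle A_\beta+J_\alpha,\qquad J_\alpha=\sum_\beta[A_\beta,[A_\beta,A_\alpha]].
\end{equation}
The \emph{reaction ODE} is \eqref{evA} with the Laplacian removed. Taking the traceless part and the trace gives
\begin{equation}\label{evAo}
(\nabla_t-\Delta)\Ao=W:=G\Ao+u\ho\nu+J,\qquad \tfrac12Lu=|h|^2u-\tfrac1n|\nabla H|^2,
\end{equation}
and $\langle\Ao,W\rangle=|G|^2+ux+r^2$.

Let $\hat\nabla$ be the connection projected to $\nu^\perp$, and take $\nu_1=\nu$. The equation for $H$ shows that the part of $(\nabla_t-\Delta)\nu$ in $\nu^\perp$ is $\langle h,A^-\rangle+2\sum_k\xi_k\omega_k$. Projecting \eqref{evA} therefore gives, for $\alpha>1$,
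\begin{equation}\label{evB}
\begin{split}
\big((\hat\nabla_t-\hat\Delta)A^-\big)_\alpha={}&[h,[h,A_\alpha]]+\sum_k(2\nabla_kh-2\xi_kh-\Xi_k)\,\omega_k^\alpha\\
&+\sum_{\beta>1}\big(\langle A_\alpha,A_\beta\rangle A_\beta+[A_\beta,[A_\beta,A_\alpha]]\big).
\end{split}
\end{equation}
Since $\nabla h=U+\Xi$, we recover Naff's equation $\frac12Ly=\mathcal R+\mathcal G$, where
\begin{align*}
\mathcal R&=\sum_{\alpha>1}|[h,A_\alpha]|^2+\sum_{\alpha,\beta>1}\big(\langle A_\alpha,A_\beta\rangle^2+|[A_\alpha,A_\beta]|^2\big),\\
\mathcal G&=-|\hat\nabla A^-|^2+|\Xi|^2+2\langle U-\xi\otimes h,\Xi\rangle .
\end{align*}
By the Codazzi equations, $U$ and $\hat\nabla A^-+\omega\otimes h$ are totally symmetric, with traces $|H|\xi$ and $|H|\omega$. In particular
\begin{equation}\label{div}
(|H|I-h)\,\omega=\widehat{\operatorname{div}}A^- .
\end{equation}

\subsection{Commutator estimates} Real symmetric matrices satisfy
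\begin{align}
2\langle B_1,B_2\rangle^2+|[B_1,B_2]|^2&\leq2|B_1|^2|B_2|^2,\label{comm}\\
\sum_{\alpha,\beta}|[B_\alpha,B_\beta]|^2&\leq\Big(\sum_\alpha|B_\alpha|^2\Big)^2.\label{DDVV}
\end{align}
The first inequality is \cite[Lemma~2.1]{Lynch}. The second is the DDVV inequality, proved by Lu \cite{Lu} and Ge--Tang \cite{GT}. They give $E\geq0$ and $r\leq S$.

\begin{lemma}\label{J}
We have $|J|\leq r\sqrt S$. If $s_1\geq S/2$, then $r^2\leq4s_1(S-s_1)$.
\end{lemma}
\begin{proof}
By \eqref{DDVV}, the quadratic form $V\mapsto\sum\langle[A_\alpha,A_\beta],[V_\alpha,V_\beta]\rangle$ has norm at most $r$. Its polarisation at $(\Ao,V)$ is $\langle J,V\rangle$, which proves the first claim.

For the second, diagonalise $G$ and put $\lambda=(S-s_1)/s_1\leq1$. Write $r^2=r_1^2+r_2^2$, where $r_1^2$ collects the commutators involving $A_1$. Applying \eqref{DDVV} to $\sqrt\lambda\Ao_1,\Ao_2,\dots,\Ao_m$ gives $\lambda r_1^2+r_2^2\leq4(S-s_1)^2$. Now add $(1-\lambda)$ times the inequality $r_1^2\leq4s_1(S-s_1)$, which follows from \eqref{comm}.
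\end{proof}

\subsection{Codazzi tensors} A totally symmetric $3$-tensor splits orthogonally as $T=T^0+T^1$. Here $T^0$ is traceless and, with $v=\tr T$,
\[
T^1_{ijk}=\tfrac1{n+2}(v_i\delta_{jk}+v_j\delta_{ik}+v_k\delta_{ij}),\qquad|T^1|^2=\tfrac3{n+2}|v|^2 .
\]
We write $T_k=T(e_k,\cdot,\cdot)$ and define
\[
\|T\|^2=|T|^2-\tfrac{1+b}n|v|^2=\sum_k|\mathring T_k|^2-\tfrac bn|v|^2=|T^0|^2+\tfrac{\Lambda-b}n|v|^2 .
\]
This is a norm because $b<\Lambda$. For normal-valued or complex $T$ we sum over real components. If $\eta$ is a vector and $B$ is a traceless symmetric matrix, both possibly complex, then
\begin{equation}\label{sym}
|\Sym(\eta\otimes B)|^2=\tfrac13|\eta|^2|B|^2+\tfrac23|B\bar\eta|^2,\qquad\tr\Sym(\eta\otimes B)=\tfrac23B\eta .
\end{equation}

\section{A preserved pinching condition}\label{cone}

Let $\D$ be a quadratic form on normal-valued traceless symmetric matrices, and write $\D(\cdot,\cdot)$ for its polarisation. We call $\D$ \emph{admissible} if
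\begin{enumerate}
\item[(A1)] $\D(B\otimes\eta)=0$ for every matrix $B$ and normal vector $\eta$;
\item[(A2)] $|\D(V)|\leq|V|^2$ for every $V$;
\item[(A3)] $\kappa\,|\sum_k\D(\mathring T_k)|\leq\|T\|^2$ for every totally symmetric normal-valued $T$.
\end{enumerate}
The admissible forms make up a compact set, invariant under $O(n)\times O(m)$ and under change of sign. Define
\[
\rho=\max\{\D(\Ao):\D\text{ admissible}\}\in[0,S].
\]

\begin{proposition}\label{lower}
Suppose $S>0$. If $n\leq23$, then $\rho\geq r$. If $n\geq24$, then
\[
r^2-\rho^2\leq\min\{E,\ z\rho^2/S\}.
\]
\end{proposition}

The second case requires the following Kato-type inequality.

\begin{lemma}\label{pair}
Let $n\geq24$, and let $B_1,B_2$ be orthonormal traceless symmetric matrices. Put $\theta^2=\frac12|[B_1,B_2]|^2\leq1$ and
\[
\Omega(X,Y)=\langle X,B_1\rangle\langle Y,B_2\rangle-\langle X,B_2\rangle\langle Y,B_1\rangle,\qquad K=\min\{1+\tfrac16(1-\theta^2),\tfrac{17}{15}\}.
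\]
Then $|\sum_k\Omega(T_k,T'_k)|\leq K\|T\|\|T'\|$ for all real totally symmetric $T,T'$.
\end{lemma}
\begin{proof}
Put $\zeta=(B_1+iB_2)/\sqrt2$, $Z=T+iT'$ and $(Z\zeta)_k=\sum_{i,j}Z_{kij}\zeta_{ij}$. Then $2\sum_k\Omega(T_k,T_k')=|Z\bar\zeta|^2-|Z\zeta|^2$. We may rescale $T$ and $T'$ separately and change the sign of $B_2$. It therefore suffices to prove $|Z\zeta|^2\leq K\|Z\|^2$.

For a unit vector $\eta\in\mathbb C^n$, the number $\sum_k\eta_k(Z\zeta)_k$ is the contraction of $Z$ with $\Theta=\Sym(\eta\otimes\zeta)$. Since $\|Z\|^2=|Z^0|^2+\frac{n-4}{3n}|Z^1|^2$, the square of the dual norm of $\Theta$ is
\[
|\Theta|^2+\tfrac6{n-4}|\tr\Theta|^2=\tfrac13+\tfrac23\big(|\zeta\bar\eta|^2+\tfrac4{n-4}|\zeta\eta|^2\big)\leq\tfrac13+\tfrac23\ell(P).
\]
Here we used \eqref{sym}, $P=\bar\zeta\zeta$, and $\ell(P)$ is the largest eigenvalue of $\bar P+\frac15P$. The matrix $P$ is Hermitian and nonnegative with trace $1$, so $\ell(P)\leq\frac65$. This gives the bound $\frac{17}{15}$.

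We claim that every such matrix satisfies $\ell(P)+\frac18|P-\bar P|^2\leq\frac54$. The left side is convex in $P$, so we may assume $P=vv^*$. With $a=|\langle v,\bar v\rangle|^2$ we have $|P-\bar P|^2=2-2a$, $\ell\geq1$ and $(\ell-1)(\ell-\frac15)=\frac a5$. Hence $\ell\leq1+\frac a4$, which proves the claim. In our case $P-\bar P=i[B_1,B_2]$, so $\ell(P)\leq1+\frac14(1-\theta^2)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{lower}]
Let $n\leq23$ and $r>0$. Consider
\[
\D(V)=r^{-1}\sum_{\alpha,\beta}\langle[A_\alpha,A_\beta],[V_\alpha,V_\beta]\rangle .
\]
Then $\D(\Ao)=r$, (A1) is clear, and (A2) is \eqref{DDVV}. For (A3), let $v=\tr T$. Direct expansion gives
\[
\sum_k[T^\alpha_k,T^\beta_k]=\sum_k[T^{0,\alpha}_k,T^{0,\beta}_k]+\tfrac1{n+2}(v^\alpha\otimes v^\beta-v^\beta\otimes v^\alpha).
\]
The mixed terms drop out because $\sum_kT^{0,\alpha}_kT^{1,\beta}_k$ is a symmetric matrix. Also
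\[
\sum_{\alpha,\beta}|v^\alpha\otimes v^\beta-v^\beta\otimes v^\alpha|^2=2|v|^4-2\Big|\sum_\alpha v^\alpha\otimes v^\alpha\Big|^2\leq2(1-\tfrac1n)|v|^4 .
\]
Thus $|\sum_k\D(\mathring T_k)|\leq|T^0|^2+\frac1{n+2}\sqrt{2-2/n}\,|v|^2$. So (A3) holds provided $\frac12\sqrt{2-2/n}\leq\frac{4n-10}{3n}$, which is true for $n\geq5$.

Now let $n\geq24$. Scale so that $S=1$, and diagonalise $G$. Split the normal indices into two sets $I,I'$, and put $p=4(\sum_Is_\alpha)(\sum_{I'}s_\beta)$. When $s_\alpha s_\beta>0$, let $\Omega_{\alpha\beta},K_{\alpha\beta},\theta_{\alpha\beta}$ be given by Lemma~\ref{pair} for $\Ao_\alpha/\sqrt{s_\alpha}$ and $\Ao_\beta/\sqrt{s_\beta}$. Other pairs are omitted from the sums below. If $\sum g_{\alpha\beta}^2\leq1$, the form
\[
\D(V)=2\sum_{\alpha\in I,\,\beta\in I'}g_{\alpha\beta}K_{\alpha\beta}^{-1}\Omega_{\alpha\beta}(V_\alpha,V_\beta)
\]
is admissible, by Lemma~\ref{pair} and Cauchy--Schwarz. Optimising over $g$ gives $\rho^2\geq\sum_{I\times I'}4s_\alpha s_\beta K_{\alpha\beta}^{-2}$. We have $K^{-2}\geq\max\{1-\frac13(1-\theta^2),\frac34\}$ and $E=\sum_{\alpha<\beta}4s_\alpha s_\beta(1-\theta_{\alpha\beta}^2)$. Hence $\rho^2\geq p-\frac13E$, and so
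\begin{equation}\label{split}
r^2-\rho^2\leq4\Sigma-p-\tfrac23E,\qquad\rho^2\geq\tfrac34p .
\end{equation}

Suppose $s_1\geq\frac12$, and take $I=\{1\}$. Lemma~\ref{J} gives $E\geq4\Sigma-p\geq0$. Hence $r^2-\rho^2\leq\frac13(4\Sigma-p)\leq E$. Moreover $4\Sigma-p\leq4(1-s_1)z\leq2pz\leq\frac83z\rho^2$, which finishes this case.

Suppose $s_1<\frac12$. Place $s_1,s_2,\dots$ in turn into whichever set currently has the smaller sum, and let $d$ be the final difference of the sums. Then $d$ is at most the last number placed in the heavier set. That number is not $s_1$ or $s_2$, since it would then be alone in its set. So $d\leq s_3\leq\frac13$. It follows that $p=1-d^2\geq\frac89$ and $\rho^2\geq\frac23$. Since $r\leq1$,
\[
E\geq E_0:=4\Sigma-1=\sum_\alpha s_\alpha(1-2s_\alpha),
\]
and \eqref{split} gives $r^2-\rho^2\leq\frac13E_0+s_3^2$. The terms $\alpha=2,3$ show that $E_0\geq2s_3^2$, so $r^2-\rho^2\leq E$. Finally $E_0\leq1-(1-z)^2-2s_3^2\leq2z-3s_3^2$, so $r^2-\rho^2\leq\frac23z\leq z\rho^2$.
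\end{proof}

We turn to the reaction terms.

\begin{lemma}\label{react}
Suppose $u>0$ and $S+\kappa\rho=b'u$ with $b'\leq b$. If $\D$ is admissible and $\D(\Ao)=\rho$, then
\[
\langle\Ao,W\rangle+\kappa\D(\Ao,W)\leq b'|h|^2u .
\]
\end{lemma}
\begin{proof}
The case $S=0$ is trivial, so scale to $S=1$. For a unit normal $\eta$, let $V_\eta=\langle\Ao,\eta\rangle\eta$. The tensor $\Ao-2V_\eta$ is a reflection of $\Ao$, so $|\D(\Ao-2V_\eta)|\leq\rho$. By (A1), this says
\[
0\leq\D(\Ao,V_\eta)\leq\rho/2 .
\]
These numbers sum to $\rho$ over an orthonormal frame. Hence $\D(\Ao,G\Ao)\leq\frac\rho2(s_1+s_2)$ and $\D(\Ao,\ho\nu)\leq\frac\rho2$. By (A2) and Lemma~\ref{J}, $\D(\Ao,J)\leq r$.

Since $x\leq s_1$ and $b'\leq1$, the right side of the claim exceeds the left by at least
\[
u\big(1-s_1+\tfrac{\kappa\rho}2\big)+(1+\kappa\rho)s_1-|G|^2-r^2-\tfrac{\kappa\rho}2(1-z)-\kappa r .
\]
Insert $u\geq(1+\kappa\rho)/b$ and $|G|^2=1-\frac12(E+r^2)$. This gives the lower bound
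\[
\Psi=\big(\tfrac1b-1\big)(1+\kappa\rho)\big(1-s_1+\tfrac{\kappa\rho}2\big)+\tfrac12(E+\kappa^2\rho^2-r^2)+\kappa(\rho-r)+\tfrac12\kappa\rho z .
\]

If $n\leq23$, use $\rho\geq r$ and $r^2\leq4\Sigma\leq4(1-s_1)$ to get
\[
\Psi\geq\tfrac1{16}(2+r)(r^2+r)-\tfrac38r^2=\tfrac r{16}(1-r)(2-r)\geq0 .
\]
If $n\geq24$, we may assume $\rho<r$, since otherwise every term is nonnegative. Proposition~\ref{lower} then gives $E+\rho^2-r^2\geq0$ and $r-\rho\leq(r^2-\rho^2)/2\rho\leq\rho z/2$. Again $\Psi\geq0$.
\end{proof}

\begin{proposition}\label{preserved}
Under the hypotheses of Theorem~\ref{main}, there are $b_1<b$ and $\varepsilon>0$ such that $F=b_1u-S-\kappa\rho-\varepsilon$ is positive at all times.
\end{proposition}
\begin{proof}
Initially $S+\kappa\rho\leq(1+\kappa)S<bu$, so we can arrange $F>0$ on $M_0$. Suppose $F$ has a first zero. At that point $u>0$ and $S+\kappa\rho=b'u$ with $b'<b_1$. Choose a maximising form $\D$ there. Extend it by parallel transport in time and then along radial geodesics.

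The smooth function $f=b_1u-S-\kappa\D(\Ao)-\varepsilon$ touches $F$ from above, so $Lf\leq0$ at the point. On the other hand, \eqref{evAo} gives
\[
\tfrac12Lf\geq b_1|h|^2u-\langle\Ao,W\rangle-\kappa\D(\Ao,W)+\|\nabla A\|^2+\kappa\sum_k\D(\nabla_k\Ao).
\]
By Lemma~\ref{react} and (A3), the right side is at least $(b_1-b')|h|^2u>0$. This is a contradiction.
\end{proof}

\section{Estimates for reaction and gradient terms}\label{weak}

From now on $M_t$ is as in Theorem~\ref{main}, and $C,c$ denote positive constants depending only on $M_0$. Fix $b_0\in(b_1,b)$ and put $Q=b_0u-S$. By Proposition~\ref{preserved},
\begin{equation}\label{Qbounds}
Q\geq\kappa\rho,\qquad cu\leq Q\leq u,\qquad u\geq c,\qquad|A|^2\leq\tfrac2n|H|^2 .
\end{equation}
Let $\mathcal R'=\sum_{\alpha>1}(2\langle h,A_\alpha\rangle^2+|[h,A_\alpha]|^2)$, so that $\mathcal R'\leq2xy$ by \eqref{comm}. From \eqref{evAo},
\begin{equation}\label{evQ}
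\tfrac12LQ=|h|^2(Q+y)-\mathcal R-\mathcal R'+\|\nabla A\|^2+\tfrac{b-b_0}n|\nabla H|^2 .
\end{equation}

We first record derivative estimates. The argument is standard; compare \cite{LN}.

\begin{lemma}\label{deriv}
For each $j\geq1$ we have $|\nabla^jA|\leq C_j|H|^{j+1}$, where $C_j=C_j(M_0)$.
\end{lemma}
\begin{proof}
Recall from \cite{AB} that
\[
L|\nabla^jA|^2\leq-2|\nabla^{j+1}A|^2+C\sum_{i+k+l=j}|\nabla^iA||\nabla^kA||\nabla^lA||\nabla^jA| .
\]
Put $f_j=|\nabla^jA|^2/Q^{j+1}$. Where $\nabla A\neq0$ we have $L|\nabla A|\leq CQ|\nabla A|$, while $LQ\geq c|\nabla A|^2-CQ^2$. So at a positive spatial maximum of $\sqrt{f_1}$ we have $L\sqrt{f_1}\leq Q\sqrt{f_1}(C-cf_1)$. Hence $f_1$ is bounded, and therefore $|\nabla Q|\leq CQ^{3/2}$ and $|LQ|\leq CQ^2$.

Suppose $j\geq2$ and $f_1,\dots,f_{j-1}$ are bounded. For $1\leq i\leq j$ we then have
\[
Lf_i\leq Q\big(-f_{i+1}+C(1+f_i)\big),\qquad|\nabla f_i|\leq C\sqrt Q\big(\sqrt{f_if_{i+1}}+f_i\big).
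\]
For large $N$, Young's inequality gives $L\big((N+f_{j-1})f_j\big)\leq Q(C-\frac12f_j^2)$. So $f_j$ is bounded.
\end{proof}

\begin{lemma}\label{planreact}
Where $y>0$,
\[
\frac{\mathcal R}y-\frac{|h|^2(Q+y)-\mathcal R-\mathcal R'}Q\leq-(b-b_0)u .
\]
\end{lemma}
\begin{proof}
The left side equals $\frac{Q+y}Q\big(\frac{\mathcal R}y+\frac{\mathcal R'}{Q+y}-|h|^2\big)$. By \eqref{comm}, $\mathcal R\leq y^2+\frac12r^2$. Since $\mathcal R'\leq2xy$ and $u-S=Q+(1-b_0)u$, it suffices to prove
\begin{equation}\label{need}
\frac{r^2}{2y}\leq\frac{2xQ}{Q+y}+Q+(1-b)u .
\end{equation}
By \eqref{comm} and \eqref{DDVV}, $r^2\leq4xy+y^2$. So for $0\leq a\leq r$ we have $a(a+y)\leq4xy+y(a+y)$, and hence
\begin{equation}\label{elem}
\frac{a^2}{2y}\leq\frac{2xa}{a+y}+\frac a2 .
\end{equation}

If $n\leq23$, then $Q\geq r/2$, so $\frac Q{Q+y}\geq\frac r{r+2y}\geq\frac r{r+y}-\frac14$. Also $\frac x2\leq\frac u3$. Thus \eqref{elem} with $a=r$ gives \eqref{need}.

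If $n\geq24$, then $Q\geq\rho$. When $\rho\geq r$, take $a=r$. When $\rho<r$, Proposition~\ref{lower} together with $z\leq S-s_1\leq y$ and $\rho\leq S$ gives $\frac{r^2}{2y}\leq\frac{\rho^2}{2y}+\frac\rho2$. Now take $a=\rho$.
\end{proof}

The next lemma sharpens the gradient estimate of \cite{Lynch}. We keep a term which is discarded in the Kato-type inequality there, and we use the same splitting to estimate the cross terms.

\begin{lemma}\label{plangrad}
Where $y>0$ we have $\mathcal G\leq\dfrac{b_0}b\,\dfrac yQ\,\|\nabla A\|^2$.
\end{lemma}
\begin{proof}
Scale so that $u=1$. Put $\tau^2=\frac2{n+2}\leq\frac27$ and $\tau_1^2=\frac n{(n+2)(n-1)}\leq\frac5{28}$. Fix $\alpha>1$ and write $\omega^\alpha=|\omega^\alpha|\eta$ with $\eta$ a unit vector. Decompose
\[
\ho=\sqrt\Lambda\,(\lambda q+B),\qquad q=\sqrt{\tfrac n{n-1}}\,(\eta\otimes\eta)^\circ,\qquad B\perp q,\qquad\mu=|B|^2 .
\]
Then $x=\Lambda(\lambda^2+\mu)$ and $|\ho\eta|^2\leq\Lambda(\frac{n-1}n\lambda^2+\frac\mu2)$. By \eqref{sym}, if $B'$ is traceless and symmetric, the traceless totally symmetric part of $\eta\otimes B'$ has squared norm
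\begin{equation}\label{proj}
\tfrac13|B'|^2+\tfrac{2n}{3(n+2)}|B'\eta|^2\leq(1-\tau^2)|B'|^2 .
\end{equation}

\emph{The Bochner term.} Let $Y^\alpha$ be the $\alpha$-component of $\hat\nabla A^-$. By the Codazzi equations there is a traceless totally symmetric $T^0$ with
\[
Y^\alpha_k=T^0_k+|\omega^\alpha|\Big(\tfrac{\sqrt n}{n+2}(e_k\otimes\eta+\eta\otimes e_k)^\circ-\eta_k\ho\Big).
\]
Minimising over $T^0$ and using \eqref{proj}, we find
\begin{equation}\label{kato}
\begin{split}
|Y^\alpha|^2&\geq\Big(\Lambda-\tfrac{4\sqrt n}{n+2}\ho(\eta,\eta)+\tfrac23x-\tfrac{2n}{3(n+2)}|\ho\eta|^2\Big)|\omega^\alpha|^2\\
&\geq\Lambda\Big((1-\tau\lambda)^2+\tfrac\mu3\Big)|\omega^\alpha|^2 .
\end{split}
\end{equation}

\emph{The cross term.} Since $\Xi=\sum_{\alpha>1}\omega^\alpha\otimes A_\alpha$,
\begin{gather*}
\langle U-\xi\otimes h,\Xi\rangle=\langle U^0,\Xi\rangle+\sum_{\alpha>1}|\omega^\alpha|\langle A_\alpha,M_\alpha\rangle,\\
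M_\alpha=\tfrac{\sqrt n}{n+2}(\xi\otimes\eta+\eta\otimes\xi)^\circ-\langle\xi,\eta\rangle\ho .
\end{gather*}
If $\phi$ is the angle between $\xi$ and $\eta$, then
\[
M_\alpha=\sqrt\Lambda\,|\xi|\big(\cos\phi\,((\tau-\lambda)q-B)+\tau_1\sin\phi\;q'\big)
\]
for a unit matrix $q'\perp q$. Put $v=(\tau-\lambda)^2$. The inequality $(a_1+a_2)^2\leq\frac52a_1^2+\frac53a_2^2$ gives $|M_\alpha|^2\leq\Lambda|\xi|^2\max\{v+\frac52\mu,\frac{25}{84}\}$. Define
\[
D_\alpha=\max\big\{1-\tau^2+\tfrac{12}5v+6\mu,\ \tfrac{12}7-\tau^2\big\}>1 .
\]
We have $\|\nabla A\|^2\geq|U^0|^2+\frac5{12}\Lambda|\xi|^2$. So \eqref{proj} and Cauchy--Schwarz give
\[
2\langle U-\xi\otimes h,\Xi\rangle\leq2\sqrt y\,\|\nabla A\|\Big(\sum_{\alpha>1} D_\alpha|\omega^\alpha|^2\Big)^{1/2}\leq\frac{b_0y}{bQ}\|\nabla A\|^2+\frac{bQ}{b_0}\sum_{\alpha>1} D_\alpha|\omega^\alpha|^2 .
\]
Also $|\Xi|^2\leq y|\omega|^2$ and $y+\frac b{b_0}Q\leq b-x\leq\Lambda(\frac7{12}-\lambda^2-\mu)$. In view of \eqref{kato}, it remains to show
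\begin{equation}\label{num}
\big(\tfrac7{12}-\lambda^2-\mu\big)D_\alpha\leq(1-\tau\lambda)^2+\tfrac\mu3 .
\end{equation}

For the second entry of the maximum, \eqref{num} follows from $2\tau\lambda\leq\frac7{12}\tau^2+\frac{12}7\lambda^2$. For the first entry, use $(1-\tau\lambda)^2=v+(1-\tau^2)(1-\lambda^2)$ and $1-\tau^2\geq\frac57$. The right side of \eqref{num} then exceeds the left by at least
\[
\tfrac{25}{84}-\tfrac25v+\tfrac{12}5v\lambda^2+6\mu^2-\big(\tfrac52-\tfrac{12}5v\big)\mu\ \geq\ \tfrac{25}{84}-\tfrac{25}{96}+\tfrac6{25}v\big(\tfrac5{12}+10\lambda^2-v\big),
\]
where we minimised over $\mu\in\R$. This is positive, because $v\leq\frac{10}9\tau^2+10\lambda^2\leq\frac5{12}+10\lambda^2$.
\end{proof}

\begin{proposition}\label{weakplan}
There is $\sigma_0\in(0,\frac12]$ such that $y\leq C|H|^{2-2\sigma_0}$. Moreover, for $R>0$ put
\[
\psi_R=|A^-|\,(1+R^2Q)^{-(1-\sigma_0)/2}.
\]
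Then $\psi_R^{2/\sigma_0}$ is smooth and $L\psi_R^{2/\sigma_0}\leq CR^{-2}\psi_R^{2/\sigma_0}$.
\end{proposition}
\begin{proof}
Where $y>0$, Lemmas~\ref{planreact} and~\ref{plangrad} give
\[
\frac{Ly}y-\frac{LQ}Q\leq-c\Big(u+\frac{|\nabla A|^2}u\Big),\qquad\text{while}\qquad\frac{|LQ|}Q\leq C\Big(u+\frac{|\nabla A|^2}u\Big).
\]
Hence $Ly/y\leq(1-\sigma_0)LQ/Q$ for small $\sigma_0$. We choose $1/\sigma_0$ to be an integer, at least $2$.

For $a\geq0$ put $\tilde Q=Q+a$ and $P=y/\tilde Q^{1-\sigma_0}$. Where $P>0$,
\begin{align*}
LP&=P\Big(\frac{Ly}y-(1-\sigma_0)\frac{LQ}{\tilde Q}\Big)+(1-\sigma_0)\big(2\langle\nabla\log\tilde Q,\nabla P\rangle-\sigma_0P|\nabla\log\tilde Q|^2\big)\\
&\leq\frac{a|LQ|}{Q\tilde Q}P+\frac{1-\sigma_0}{\sigma_0}\frac{|\nabla P|^2}P .
\end{align*}
Since $|LQ|\leq CQ^2$, we get $LP^{1/\sigma_0}\leq CaP^{1/\sigma_0}$. This also holds at zeros of $P$. The first claim follows from the maximum principle with $a=0$. The second is the case $a=R^{-2}$.
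\end{proof}

\section{Proof of the planarity estimate}\label{proof}

We may assume that $T<\infty$ is maximal. Denote the immersions by $X$. Fix $(p_0,t_0)$ with $t_0\geq T/2$, and put $X_0=X(p_0,t_0)$. All constants below are independent of this point. For $R^2\leq T/4$ define
\[
\Pa_R=\{(p,t):|X(p,t)-X_0|\leq R,\ t_0-R^2\leq t\leq t_0\},\qquad\mathfrak m(R)=\sup_{\Pa_R}\psi_R .
\]
For $\theta\in(0,1)$ we have $\psi_{\theta R}\leq\theta^{-1}\psi_R$, and so
\begin{equation}\label{trivial}
\mathfrak m(\theta R)\leq\theta^{-1}\mathfrak m(R).
\end{equation}
We will show that, at most scales, the factor $\theta^{-1}$ can be replaced by a constant independent of $\theta$.

\subsection{Good scales} Let $\Phi=(4\pi(t_0-t))^{-n/2}e^{-|X-X_0|^2/4(t_0-t)}$. Huisken's monotonicity formula \cite{Huisken,Ecker} states that
\begin{equation}\label{mono}
\frac d{dt}\int_{M_t}f\Phi=\int_{M_t}\Big(Lf-\Big|H+\frac{(X-X_0)^\perp}{2(t_0-t)}\Big|^2f\Big)\Phi .
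\end{equation}
It implies that $M_t$ has area at most $CR^n$ in any ball of radius $R$. The first variation formula with a cutoff then gives $\iint_{\Pa_R}|H|^2\leq CR^n$.

We also need Ecker's mean value inequality \cite[Proposition~4.25]{Ecker}: if $f\geq0$ and $Lf\leq CR^{-2}f$, then
\begin{equation}\label{mvi}
\sup_{\Pa_R}f^2\leq CR^{-n-2}\iint_{\Pa_{2R}}f^2 .
\end{equation}
It holds for immersions of any codimension. Indeed, after multiplying by an exponential in time we may assume $Lf\leq0$. Then $L(f^2\chi^2)\leq f^2(L\chi^2+8|\nabla\chi|^2)$ for a space-time cutoff $\chi$, and one applies \eqref{mono} centred at each point of $\Pa_R$.

Call the scale $R$ \emph{$\delta$-good} if
\[
\iint_{\Pa_R\cap\{t\leq t_0-\delta R^2\}}\frac{|\nabla A|^2}{|H|^2}\leq\delta R^n .
\]

\begin{lemma}\label{count}
For $\delta,\theta\in(0,1)$ and $R_0^2\leq T/4$, at most $C(\delta,\theta,M_0)$ of the scales $\theta^jR_0$, $j\geq0$, fail to be $\delta$-good.
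\end{lemma}
\begin{proof}
The function $\phi=\log(u/Q)$ is bounded. By \eqref{evAo} and \eqref{evQ},
\[
L\phi\leq Cy-c\frac{|\nabla A|^2}u+\langle\nabla\phi,\nabla\log(uQ)\rangle .
\]
Since $|\nabla\log(uQ)|^2\leq C|\nabla A|^2/u$, for large $N$ we get $Le^{N\phi}\leq Cy-c|\nabla A|^2/u$.

Proposition~\ref{weakplan} gives $y\leq C(t_0-t)^{\sigma_0}|H|^2+C(t_0-t)^{\sigma_0-1}$. So \eqref{mono} with $f=1$, together with the area bounds, shows $\int_0^{t_0}\!\int y\Phi\leq C$. Now \eqref{mono} with $f=e^{N\phi}$ yields
\[
\int_0^{t_0}\!\!\int_{M_t}\frac{|\nabla A|^2}{|H|^2}\Phi\leq C .
\]
On $\Pa_R\cap\{t\leq t_0-\delta R^2\}$ we have $\Phi\geq c(\delta)R^{-n}$. For $R=\theta^jR_0$, these sets overlap at most $C(\delta,\theta)$ times. The claim follows.
\end{proof}

\subsection{The linearised equation} Put $\ell=1/(16\sqrt n)$. Consider the shrinking cylinder $\mathbb S^d(a(t))\times\R^{n-d}$, where $2\leq d\leq n$, $a(t)^2=a_0^2-2dt$ and $0<a_0\leq\ell/16$. Let $w$ be the coordinate on $\R^{n-d}$.

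\begin{lemma}\label{linear}
Let $B$ be an $\R^{m-1}$-valued symmetric $2$-tensor on the region $|w|\leq\ell/2$, $-\ell^2<t\leq0$, of this cylinder. Suppose
\[
(\nabla_t-\Delta)B=[h,[h,B]],\qquad|B|^2\leq1+|H|^2 .
\]
Then $|B|\leq C(n)$ at $w=0$, $t=0$.
\end{lemma}
\begin{proof}
We have $[h,[h,B]]=a^{-2}B'$, where $B'$ is the mixed block of $B$, with one argument tangent to each factor. The components of $B'$ are one-forms $\gamma$ on the spheres. On $\mathbb S^d(a)$, integration by parts gives
\[
\frac{d-1}{a^2}\int|\gamma|^2=\int\big((\operatorname{div}\gamma)^2-\nabla_i\gamma_j\nabla_j\gamma_i\big)\leq(d-1)\int|\nabla\gamma|^2 .
\]
Now $\frac12L|B|^2=a^{-2}|B'|^2-|\nabla B|^2$. So the spherical average $f(w,t)$ of $|B|^2$ satisfies $(\partial_t-\Delta_w)f\leq0$. By hypothesis, $f\leq C(n)/|t|$.

Let $\chi$ be a cutoff supported in the region and equal to $1$ for $|w|\leq\ell/4$, $t\geq-\ell^2/4$. Let $\Gamma$ be the backward heat kernel of $\R^{n-d}$ centred at $(w_1,t_1)$, where $|w_1|\leq\ell/8$ and $-a_0^2\leq t_1\leq0$. Then
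\[
f(w_1,t_1)\leq\iint_{t<t_1}f\,\big(|(\partial_t-\Delta_w)\chi|\,\Gamma+2|\nabla\Gamma||\nabla\chi|+2|\Delta_w\chi|\,\Gamma\big).
\]
Where $\chi$ is not locally constant, $\Gamma+|\nabla\Gamma|\leq C(n)|t|$. Hence $f(w_1,t_1)\leq C(n)$. This bounds the mean of $|B|^2$ over $|w|\leq a_0$, $-a_0^2\leq t\leq0$. Interior estimates at scale $a_0$ complete the proof.
\end{proof}

\begin{lemma}\label{regular}
There is $C_1=C_1(n)$ with the following property. For every $K\geq1$ there are $\delta,R_0>0$ such that, if $R\leq R_0$ is $\delta$-good, then $|A^-|\leq C_1\mathfrak m(R)$ on
\[
\Pa_{R/2}\cap\{R|H|\leq K\}\cap\{t\leq t_0-R^2/K\}.
\]
\end{lemma}
\begin{proof}
Rescale so that $R=1$ and $t_0=0$. On $\Pa_1$ we have $|A^-|\leq(1+|H|^2)^{1/2}\mathfrak m(1)$. This settles the points where $|H|\leq K_0:=16n/\ell$.

If the lemma fails, we obtain rescalings at $\delta_j$-good scales $R_j$, with $\delta_j,R_j\to0$ and possibly varying centres. They contain points $(p_j,t_j)\in\Pa_{1/2}$ with
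\[
t_j\leq-1/K,\qquad K_0\leq|H|(p_j,t_j)\leq K,\qquad|A^-|(p_j,t_j)>C_1\mathfrak m_j(1).
\]
In particular $\mathfrak m_j(1)>0$.

The estimates of Lemma~\ref{deriv} are scale invariant, and give $\big|\nabla|H|^{-1}\big|+\big|\partial_t|H|^{-2}\big|\leq C$. So every point of
\[
\mathcal U_j=\Pa_{3/4}\cap\{t\leq-1/K\}\cap\{\tfrac12\leq|H|\leq2K\}
\]
has a backward intrinsic parabolic neighbourhood of uniform size in $\Pa_1$, on which all derivatives of $A$ are bounded. Since $\delta_j\to0$, interpolation gives $|\nabla A|+|\nabla^2A|\to0$ uniformly on $\mathcal U_j$. Since $R_j\to0$, Proposition~\ref{weakplan} gives $|A^-|\to0$ there too. By \eqref{Qbounds}, for large $j$ we have on $\mathcal U_j$
\[
\nabla|H|=o(1),\qquad\partial_t|H|^{-2}=-2|h|^2/|H|^2+o(1)\in[-5/n,-1/n].
\]

We claim that $B_{g(t_j)}(p_j,\ell)\times[t_j-\ell^2,t_j]\subset\mathcal U_j$ for large $j$. Move from $p_j$ along a geodesic at time $t_j$, and then backwards in time. As long as we remain in $\mathcal U_j$, we have $1\leq|H|\leq K+o(1)$ and $|H|^2\leq n/(t_j-t)$. So the total displacement is at most $\ell+2\sqrt n\,\ell<\frac14$. Thus we never leave $\mathcal U_j$.

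After translation in space and time, a subsequence of these regions converges smoothly to a flow with $\nabla A=0$, $A^-=0$ and $H\neq0$. Such a flow is locally a shrinking cylinder $\mathbb S^d\times\R^{n-d}$. By \eqref{Qbounds}, $d\geq n/2>2$, and the final radius is at most $n/K_0=\ell/16$. The spheres are therefore complete in the limit region. They are simply connected, so the limit contains the region of Lemma~\ref{linear}, with the limit of $p_j$ at $w=0$.

By \eqref{Qbounds}, $|H|I-h$ is uniformly invertible. Use \eqref{div} to eliminate the last factor $\omega$ in \eqref{evB}. Then $B_j=A^-/\mathfrak m_j(1)$ solves a linear system
\[
(\hat\nabla_t-\hat\Delta)B_j=[h,[h,B_j]]+\mathcal E_j*B_j+\mathcal E_j'*\hat\nabla B_j .
\]
Each coefficient $\mathcal E_j,\mathcal E_j'$ contains a factor of $A^-$ or $\nabla A$, so it tends to zero smoothly. Also $|B_j|^2\leq1+|H|^2$. By parabolic regularity, a subsequence converges smoothly, up to the final time, to a tensor $B$ as in Lemma~\ref{linear}. But $|B|\geq C_1$ at the base point. This is impossible if $C_1(n)$ is large.
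\end{proof}

\subsection{Iteration} We now remove the restriction to points of bounded rescaled curvature.

\begin{proposition}\label{step}
There is $C_*=C_*(M_0)$ with the following property. For each $\theta\in(0,\frac14)$ there are $\delta,R_0>0$ such that $\mathfrak m(\theta R)\leq C_*\mathfrak m(R)$ whenever $R\leq R_0$ is $\delta$-good.
\end{proposition}
\begin{proof}
Rescale to $R=1$ and put $N=4/\sigma_0$. Let $K\geq1$, and take $\delta,R_0$ from Lemma~\ref{regular}. Then $\psi_\theta\leq C_1\mathfrak m(1)$ on $\Pa_{2\theta}$, except where $|H|>K$ or $t>t_0-1/K$. The exceptional set has measure at most $C/K$, by the bounds on area and on $\iint|H|^2$. On it we have $\psi_\theta\leq\theta^{-1}\mathfrak m(1)$. By Proposition~\ref{weakplan} we may apply \eqref{mvi} to $\psi_\theta^{2/\sigma_0}$ at scale $\theta$. This gives
\[
\mathfrak m(\theta)^N\leq C\big(C_1^N+\theta^{-n-2-N}K^{-1}\big)\,\mathfrak m(1)^N .
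\]
Choose $K=\theta^{-n-2-N}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Proposition~\ref{preserved} bounds $|H|$ from below, so the estimate holds for $t\leq T/2$ by compactness. Let $t_0\geq T/2$. Choose $\theta\in(0,\frac14)$ with $C_*\leq\theta^{-(1-\sigma)}$. Take $\delta$ and $R_0\leq\sqrt T/2$ from Proposition~\ref{step}. From here on, $C$ may depend on $\sigma$.

By Proposition~\ref{weakplan}, $\mathfrak m(R_0)\leq C$. Apply Proposition~\ref{step} at the good scales $\theta^jR_0$, and \eqref{trivial} at the others. By Lemma~\ref{count},
\[
\mathfrak m(\theta^jR_0)\leq C\theta^{-j(1-\sigma)}\qquad\text{for all }j\geq0 .
\]
Take the least $j\geq0$ with $\theta^jR_0|H|(p_0,t_0)\leq1$. At $(p_0,t_0)$ we obtain
\[
|A^-|\leq\sqrt2\,\mathfrak m(\theta^jR_0)\leq C|H|^{1-\sigma}.\qedhere
\]
\end{proof}

\section{Sharpness}\label{examples}

\begin{proof}[Proof of Proposition~\ref{sharp}]
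(i) Consider $\mathbb S^1(a)\times\mathbb S^{n-1}(a')\subset\R^{n+2}$ with $a'\ll a$. The ratio $|A|^2/|H|^2$ is close to $\frac1{n-1}<c_n$. Under the flow, $a'\to0$ while $a\to a(T)>0$. Thus $|H|\to\infty$, whereas
\[
|A^-|^2=\frac{n(n-1)}{(aa')^2|H|^2}\longrightarrow\frac n{(n-1)a(T)^2}>0 .
\]

(ii) Let $B_1=(e_1\otimes e_1-e_2\otimes e_2)/\sqrt2$ and $B_2=(e_1\otimes e_2+e_2\otimes e_1)/\sqrt2$. The reaction ODE preserves the family
\[
A_1=\sqrt u\,(I/\sqrt n+\alpha B_1),\qquad A_2=\sqrt u\,\beta B_2,\qquad A_3=\dots=A_m=0 .
\]
On this family $n|A|^2/|H|^2=1+\alpha^2+\beta^2$ and $n|A^-|^2/|H|^2=\beta^2$. In the time variable $\int u\,dt$, the ODE becomes
\[
\alpha'=2\alpha\beta^2,\qquad\beta'=\beta(\alpha^2+\beta^2-1).
\]
The quantity $(1+\alpha^2-\beta^2)/\alpha$ is conserved. Start at $\alpha=\frac12$ and $\beta^2=\frac14+\varepsilon$, where $0<\varepsilon<nc-\frac32$. Then $\beta^2=(1-\alpha)^2+2\varepsilon\alpha\geq\varepsilon$ along the solution. Hence $\alpha\to\infty$, and so $|\beta|\to\infty$.

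(iii) The product $\mathbb S^1(1)\times\mathbb S^{n-1}(\sqrt{n-1})$ shrinks homothetically to a point. It satisfies $|A|^2=\frac2n|H|^2$ and $|A^-|^2=\frac1n|H|^2$.
\end{proof}

The system in (ii) gives $(\alpha^2+\beta^2)'=2\beta^2(3\alpha^2+\beta^2-1)$. So the cone $|A|^2\leq c|H|^2$ is not invariant under the reaction ODE for any $c>\frac4{3n}$. This is why the larger cone of Section~\ref{cone} is needed.

\end{document}
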